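\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsthm,amssymb,amsmath,times,enumerate}
\usepackage[noadjust]{cite}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\ff}{{\mathbb F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Nl}{N_{\mathrm{lin}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{Nonlinear repair of MDS codes: Linear schemes are asymptotically optimal at high rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A failed node of a storage system protected by an $(n,k)$ MDS code is rebuilt from data sent by $d$ helper nodes. Most of what is known about the required bandwidth assumes that the helpers compute linear functions. Guruswami and Wootters asked how much can be gained by dropping this assumption. Con and Tamo showed that over large prime fields the gain can be as large as the cut-set bound permits. For fields of small characteristic, which are the ones used in storage, the question has remained open.

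We answer it for codes of high rate. Let $\cC$ be any linear MDS code in characteristic $p$ with node size $l$, and let $s=d+1-k$. We prove that every repair protocol for $\cC$ with bandwidth $B$, possibly nonlinear, interactive and randomized, can be replaced by a one-round linear scheme with bandwidth at most $B+6sl\,d^{1-\gamma}$, where $\gamma>0$ depends only on $p$. For fixed $p$ and $s$, linear repair is therefore optimal up to a factor $1+o(1)$ as $d\to\infty$, for every code and every node size. The proof rests on a structure theorem for long sums of independent random vectors, which we derive from the polynomial Freiman--Ruzsa theorem.

For codes of any length with $k\ge2$, we show that a one-round scheme meeting the cut-set bound is necessarily linear, and that one within a factor $1+\epsilon$ of the bound yields a linear scheme within a factor $1+O(p^3s^2\epsilon)$. Consequently, the bound $l\ge\exp((1+o(1))k\log k)$ of Tamo, Ye and Barg for scalar codes holds without the linearity assumption. It holds even if many codewords are repaired jointly and a vanishing error probability is allowed.
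\end{abstract}

\section{Introduction}

\subsection{Repair of MDS codes and the cut-set bound}
Large storage systems protect a file by encoding its $k$ blocks into $n$ blocks and placing these on separate nodes. With a Maximum Distance Separable (MDS) code, any $k$ nodes determine the file, so a lost node can be rebuilt by downloading $k$ others in full. Dimakis et al.\ \cite{Dimakis10} observed that far less communication may suffice if more helpers are contacted and each sends only a function of its contents. This paper is about which functions are worth considering.

Throughout, $p$ is a prime, $V=\ff_p^l$, and entropies are taken to the base $p$. An $(n,k)$ \emph{MDS code with sub-packetization $l$} is an $\ff_p$-linear subspace $\cC\subseteq V^n$ whose projection onto any $k$ coordinates is bijective. This includes linear array codes over any field of characteristic $p$, and scalar codes over $\ff_{p^l}$ such as Reed-Solomon (RS) codes. It also includes the code $\cC^m$ formed of $m$ independent codewords of such a code. We fix a failed node $t$ and a set $\cR\subseteq[n]\setminus\{t\}$ of $d\ge k$ helpers, put $s=d+1-k$, and let $c=(c_1,\dots,c_n)$ be a uniformly random codeword.

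\begin{definition}[Repair scheme]\label{def:scheme}
A \emph{repair scheme} is a family of functions $f_i$, $i\in\cR$, defined on $V$. Helper $i$ sends the message $M_i=f_i(c_i)$. The \emph{bandwidth} and the \emph{loss} of the scheme are
$$
B=\sum_{i\in\cR}H(M_i),\qquad \delta=H(c_t\mid M_i,\ i\in\cR).
$$
The scheme is \emph{exact} if $\delta=0$, and \emph{linear} if every $f_i$ is $\ff_p$-linear. We write $\Nl=\Nl(\cC,t,\cR)$ for the least bandwidth of an exact linear scheme.
\end{definition}

For a linear scheme, $B=\sum_i\rank f_i$ is the number of downloaded symbols of $\ff_p$. In general $B$ is a lower bound on that number, even under variable-length coding. Every exact scheme satisfies the \emph{cut-set bound} \cite{Dimakis10}
\begin{equation}\label{eq:cutset}
B\ge N^*:=\frac{dl}{s}.
\end{equation}
Our main theorem applies to a much wider class of procedures.

\begin{definition}[Repair protocol]\label{def:protocol}
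In a \emph{repair protocol}, the helpers and the repair center exchange messages over finitely many rounds. Every message is seen by all parties, and private and shared randomness are allowed. Let $T$ be the transcript together with the shared randomness; we assume that $T$ takes finitely many values. The bandwidth and the loss of the protocol are $B=I(c;T)$ and $\delta=H(c_t\mid T)$.
\end{definition}

Again $B$ is at most the number of symbols sent by the helpers. A scheme is a protocol, and regarding it as one does not increase its bandwidth. If the center outputs $c_t$ with error probability $\epsilon$, then $\delta\le h(\epsilon)+\epsilon l$ by Fano's inequality, where $h$ is the binary entropy function. The only fact about protocols that we use is the standard rectangle property \cite{KN97}: there are nonnegative functions $\phi_i$ such that
\begin{equation}\label{eq:rect}
\Pr(T=\tau\mid c)=\prod_{i\in\cR}\phi_i(\tau,c_i).
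\end{equation}

\subsection{Linear and nonlinear repair}
Building on \cite{Shanmugam14}, Guruswami and Wootters \cite{GW17} characterized the linear repair schemes of scalar codes in terms of dual codewords. Tamo, Ye and Barg \cite{TYB17} then constructed RS codes that meet \eqref{eq:cutset}. They also proved that a scalar code meeting \eqref{eq:cutset} by linear schemes must have $l\ge\prod_{i=1}^{k-1}p_i$, where $p_i$ is the $i$th prime. Fang, Qiu, Xia and Fu \cite{FQXF26} recently found the exact minimum of $l$ for RS codes in a wide range of parameters. These converse results assume linear repair, as do those of \cite{DM17,AG19,LW26}.

Guruswami and Wootters asked how much better nonlinear schemes can be. Con and Tamo \cite{CT21}, citing the bound of \cite{TYB17} as motivation, gave the first nonlinear schemes that outperform all linear ones. For fixed $k<d$ and $p\to\infty$ they exhibit RS codes over $\ff_p$ and helper sets with $B=(1+o(1))d/s$, whereas $\Nl=k$ because $l=1$. Their helpers partition $\ff_p$ into long arithmetic progressions. This device is not available in characteristic $2$, and to our knowledge no general comparison between linear and nonlinear repair has been known in any fixed characteristic.

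The closest result of the kind we prove comes from communication complexity. Hosseini, Lovett and Yaroslavtsev \cite{HLY18} convert a multi-party protocol for a function of a sum into a linear sketch. They need a number of players proportional to the dimension of the inputs, and they lose a constant factor. In the repair problem the dimension $sl$ is often exponentially larger than the number of helpers, and constant factors are the quantity of interest.

\subsection{Our results}\label{sect:results}
\begin{enumerate}[(1)]
\item {\bf Main result: Linear repair of long codes is asymptotically optimal.}

\begin{theorem}\label{thm:main}
For every prime $p$ there is $\gamma=\Omega(p^{-3})$ with the following property. For every MDS code in characteristic $p$, every $t$ and $\cR$, and every repair protocol with bandwidth $B$ and loss $\delta$,
\begin{equation}\label{eq:main}
\Nl\le B+d\delta+6sl\,d^{1-\gamma}.
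\end{equation}
In particular, every exact protocol has $B\ge(1-6s^2d^{-\gamma})\Nl$.
\end{theorem}

The second statement follows from the first because $\Nl\ge dl/s$. Nothing is assumed about $l$ or about the distance between $B$ and the cut-set bound. Thus, for $s=o(d^{\gamma/2})$, every lower bound on the bandwidth of linear repair over $\ff_p$ holds for all protocols up to a factor $1-o(1)$.

\vspace*{.1in}\item {\bf Codes of any length near the cut-set bound.} For $k\ge2$, we show in Theorem~\ref{thm:exact} that a scheme meeting \eqref{eq:cutset} is linear after its messages are renamed. This holds in every characteristic. The following is a quantitative version.

\begin{theorem}\label{thm:near}
Let $k\ge2$. For a repair scheme with bandwidth $B$ and loss $\delta$, put $\Delta=B-N^*+d\delta/s$. Then $\Delta\ge0$ and
$$
\Nl\le B+k\delta+O(p^3)\,s^2\Delta ,
$$
where the implied constant is absolute. In particular, an exact scheme with $B=(1+\epsilon)N^*$ yields an exact linear scheme with bandwidth $(1+O(p^3s^2\epsilon))N^*$.
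\end{theorem}

\vspace*{.1in}\item {\bf Consequences for scalar codes.} The bound $l\ge\prod_{i=1}^{k-1}p_i$ of \cite{TYB17} holds for arbitrary schemes, even if the cut-set bound is only approached in the Shannon sense, over many codewords and with vanishing error (Theorem~\ref{thm:shannon}). Also, for fixed $p$ and $n-k$ and for $l=o(n)$, almost every long RS code requires $(1-o(1))kl$ symbols for repair under every protocol (Theorem~\ref{thm:random}).

\vspace*{.1in}\item {\bf Discussion: Scope of the results.} Table~\ref{tab} compares the regimes. The examples of \cite{CT21} with $s=2$ show that the dependence on $p$ cannot be removed from either theorem above. The exponent $\gamma$ that we obtain is very small, so Theorem~\ref{thm:main} is an asymptotic statement. It says nothing about the lengths used in practice or about codes of fixed rate with $d=n-1$, and we do not determine the true order of the last term in \eqref{eq:main}. Only the repair is allowed to be nonlinear: the code is always linear over $\ff_p$.
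\end{enumerate}

\begin{table}[t]
\caption{Linear repair compared with exact nonlinear repair of bandwidth $B$}\label{tab}
\begin{center}{\normalsize\begin{tabular}{|c|c|c|c|}\hline
Regime & Characteristic & Conclusion & Reference\\ \hline
$l=1$, certain RS codes & $p\to\infty$ & $B\to d/s$, $\Nl=k$ & \cite{CT21}\\ \hline
$B=N^*$, $k\ge2$ & any & the scheme is linear & Theorem~\ref{thm:exact}\\ \hline
$B=(1+\epsilon)N^*$, $k\ge2$ & fixed & $\Nl\le(1+O(s^2\epsilon))N^*$ & Theorem~\ref{thm:near}\\ \hline
any $B$, $s=o(d^{\gamma/2})$ & fixed & $\Nl\le(1+o(1))B$ & Theorem~\ref{thm:main}\\ \hline
\end{tabular}}\end{center}
\end{table}

\subsection{Organization of the paper}
Sec.~\ref{sect:simple} treats schemes that meet the cut-set bound. The argument is elementary and shows where the subspaces come from. In Sec.~\ref{sect:main} we prove Theorem~\ref{thm:main}, and in Sec.~\ref{sect:near} we prove Theorem~\ref{thm:near}. Sec.~\ref{sect:scalar} contains the applications to scalar codes.

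\section{A simple case}\label{sect:simple}
In this section we consider schemes in the sense of Definition~\ref{def:scheme} and assume that $k\ge2$. Write $\beta_i=H(M_i)$. For a subspace $W$ of a vector space, $\pi_W$ denotes the quotient map by $W$.

Split $\cR$ into a set $A$ of size $s$ and a set $Q$ of size $k-1$. The symbols $c_t$ and $c_i$, $i\in Q$, are independent and uniform, and
\begin{equation}\label{eq:gen}
c_j=\Lambda_{jt}c_t+\sum_{i\in Q}\Lambda_{ji}c_i,\qquad j\in A,
\end{equation}
for some linear maps of $V$. Each of these maps is invertible, since otherwise some nonzero codeword would have $k$ zero coordinates. Put
$$
\Delta_A=\sum_{j\in A}\beta_j-l+\delta .
$$

\begin{lemma}\label{lem:pair}
Let $j\in A$, $i\in Q$, and $z=c_j-\Lambda_{ji}c_i$. Then $z$ is uniform and independent of $c_i$, and
$$
0\le H(M_j\mid z,M_i)\le\Delta_A .
$$
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:gen}, $z$ is a function of $(c_t,c_{Q\setminus\{i\}})$ in which $c_t$ enters through an invertible map. This proves the first statement. Since $H(c_t\mid M_Q)=l$, we have $I(M_A;c_t\mid M_Q)=l-\delta$, and therefore
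$$
H(M_A\mid c_t,M_Q)=H(M_A\mid M_Q)-(l-\delta)\le\Delta_A .
$$
Now $M_j=f_j(z+\Lambda_{ji}c_i)$, and $c_i$ is independent of $(c_t,c_{Q\setminus\{i\}})$. So the law of $M_j$ given $(c_t,c_{Q\setminus\{i\}},M_i)$ depends only on $(z,M_i)$. Hence
$$
H(M_j\mid z,M_i)=H(M_j\mid c_t,c_{Q\setminus\{i\}},M_i)\le H(M_j\mid c_t,M_Q)\le\Delta_A .
$$
\end{IEEEproof}

\begin{theorem}\label{thm:exact}
Let $k\ge2$, and suppose that an exact scheme has bandwidth $N^*$. Then for every helper $j$, the level sets of $f_j$ are the cosets of an $\ff_p$-subspace of $V$ of codimension $l/s$. In particular, $\Nl=N^*$.
\end{theorem}
\begin{IEEEproof}
The numbers $\Delta_A$ are nonnegative, and their average over all $A$ is $sB/d-l=0$. So they all vanish. Since $s<d$, comparing sets $A$ that differ in one element gives $\beta_i=l/s$ for all $i\in\cR$.

Fix $j$, choose $A\ni j$ and $i\in Q$, and let
$$
K=\{y\in V:\ f_j(x+y)=f_j(x)\text{ for all }x\in V\}.
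$$
This is a subgroup of $V$, and hence a subspace. By Lemma~\ref{lem:pair}, the pair $(z,c_i)$ takes all values in $V^2$, and $f_j(z+\Lambda_{ji}c_i)$ is a function of $(z,f_i(c_i))$. Thus $f_i(x)=f_i(x')$ implies $\Lambda_{ji}(x-x')\in K$. Every level set of $f_i$ therefore has at most $|K|$ elements, so $l-l/s=H(c_i\mid M_i)\le\dim K$. On the other hand, $M_j$ is a function of $\pi_Kc_j$, so
$$
l/s=H(M_j)\le H(\pi_Kc_j)=l-\dim K\le l/s .
$$
Equality holds throughout, and $M_j$ determines $\pi_Kc_j$.
\end{IEEEproof}

\begin{example}
The assumption $k\ge2$ is needed. For the repetition code over $V=\ff_3^2$ with two helpers, the messages $x$ and $y+x^2$ recover $(x,y)$ and meet the cut-set bound. The level sets of the second message are parabolas.
\end{example}

\section{Linear repair of long codes is asymptotically optimal}\label{sect:main}
Let $X$ be a random element of a finite $\ff_p$-vector space $G$, let $Z$ be another random variable, and let $W\subseteq G$ be a subspace. Define
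$$
a(X,W\mid Z)=H(\pi_WX\mid Z),\qquad b(X,W\mid Z)=\dim W-H(X\mid\pi_WX,Z).
$$
Both quantities are nonnegative. The first is small when, given $Z$, the vector $X$ nearly lies in one coset of $W$. The second is small when its law is nearly invariant under translation by $W$. By the chain rule, $b(X,W\mid Z)$ is nondecreasing in $W$.

The next lemma says that a long sum is nearly invariant under a subspace which nearly contains each summand, up to translation.

\begin{lemma}\label{lem:sum}
There is $\gamma=\Omega(p^{-3})$, with $\gamma<0.06$, such that the following holds. Let $(X_1,Z_1),(X_2,Z_2),\dots$ be independent and identically distributed pairs with $X_i\in G$. For every integer $J\ge1$ there is a subspace $W\subseteq G$ such that
$$
a(X_1,W\mid Z_1)+b(X_1+\dots+X_J,W\mid Z_1,\dots,Z_J)\le\tfrac43\,J^{-4\gamma}\dim G .
$$
\end{lemma}

We postpone its proof to the end of the section and first deduce the main theorem. The contents of the helpers are dependent, both through the parity checks and through the interaction. We restore independence by revealing a small number of partial syndromes.

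\vspace*{.1in}{\em Proof of Theorem \ref{thm:main}:}
Puncture $\cC$ to the coordinates $\cR\cup\{t\}$. The resulting code is defined by a parity-check equation
$$
h_tc_t+\sum_{i\in\cR}h_ic_i=0,
$$
where $h_i:V\to G=\ff_p^{sl}$ are linear maps and $h_t$ is injective. Let $G_t=h_t(V)$ and $\pi=\pi_{G_t}$. For $A\subseteq\cR$ put $S_A=\sum_{i\in A}h_ic_i$. Then $S_\cR=-h_tc_t$, and $c_\cR$ is uniform on the solutions of $\pi S_\cR=0$.

Every subspace $W\subseteq G$ gives an exact linear scheme. Let $W'$ be a complement of $W\cap G_t$ in $W$, and let helper $i$ send $\pi_{W'}h_ic_i$. The messages add up to $-\pi_{W'}h_tc_t$, which determines $c_t$ because $W'\cap G_t=0$. Hence
\begin{equation}\label{eq:lin}
\Nl\le\sum_{i\in\cR}\rank(\pi_Wh_i)+d\dim(W\cap G_t).
\end{equation}
We will use the protocol to find a good $W$.

By \eqref{eq:rect}, the probability that $c_\cR=x$ and $T=\tau$ is proportional to
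$$
\mathbf 1\Big\{\sum_{i\in\cR}\pi h_ix_i=0\Big\}\prod_{i\in\cR}\phi_i(\tau,x_i).
$$
Consequently, for any partition $I_1,\dots,I_g$ of $\cR$,
\begin{equation}\label{eq:indep}
c_{I_1},\dots,c_{I_g}\text{ are independent given }(T,\pi S_{I_1},\dots,\pi S_{I_g}).
\end{equation}
Apply this to the partition $A,\cR\setminus A$, noting that $\pi S_{\cR\setminus A}=-\pi S_A$. We obtain, for every $A\subseteq\cR$,
\begin{equation}\label{eq:graph}
H(S_A\mid\pi S_A,T)=H(S_A\mid\pi S_A,T,c_{\cR\setminus A})\le H(S_\cR\mid T)=\delta .
\end{equation}

Now let $g=\lceil\sqrt d\,\rceil$, and fix a partition of $\cR$ into $g$ blocks of size at most $\lceil d/g\rceil\le2d/g$. Put $T'=(T,\pi S_{I_1},\dots,\pi S_{I_g})$. The partial syndromes lie in a space of dimension $(s-1)l$ and add up to zero, so $I(c_\cR;T')\le B+(g-1)(s-1)l$. Since $H(c_\cR)=kl$ and $d-k=s-1$,
\begin{equation}\label{eq:cost}
\sum_{i\in\cR}\big(l-H(c_i\mid T')\big)\le dl-H(c_\cR\mid T')\le B+g(s-1)l .
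\end{equation}

Let $J$ be the largest integer with $J(J-1)\le g/2$. Then $2J^2\ge J(J+1)>g/2$, so $J\ge d^{1/4}/2$. Call a tuple in $\cR^J$ \emph{separated} if its entries lie in distinct blocks, and identify such a tuple with the set $A$ of its entries. A uniformly random tuple fails to be separated with probability at most $\binom J2\cdot\frac2g\le\frac12$.

Fix a value $\omega$ of $T'$ of positive probability. Let $Z_1$ be uniform on $\cR$. Given $Z_1=i$, let $X_1$ have the law of $h_ic_i$ conditioned on $T'=\omega$. Apply Lemma~\ref{lem:sum} to independent copies of this pair. We obtain a subspace $W=W_\omega$ for which the two terms in the lemma, say $a_\omega$ and $b_\omega$, satisfy
\begin{equation}\label{eq:ab}
a_\omega+b_\omega\le\tfrac43\,2^{4\gamma}sl\,d^{-\gamma}\le1.6\,sl\,d^{-\gamma}.
\end{equation}

We bound the two terms of \eqref{eq:lin} for this subspace. The kernel of $\pi_Wh_i$ has dimension $l-\rank(\pi_Wh_i)$, so
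$$
H(c_i\mid T'=\omega)\le H(\pi_Wh_ic_i\mid T'=\omega)+l-\rank(\pi_Wh_i).
$$
Summing over $i$ gives
\begin{equation}\label{eq:first}
\sum_{i\in\cR}\rank(\pi_Wh_i)\le\sum_{i\in\cR}\big(l-H(c_i\mid T'=\omega)\big)+d\,a_\omega .
\end{equation}

Next, suppose that $(Z_1,\dots,Z_J)$ is a separated tuple $A$. By \eqref{eq:indep}, the sum $X_1+\dots+X_J$ then has the law of $S_A$ conditioned on $T'=\omega$. Since $b\ge0$ and at least half of the tuples are separated, the average of $b(S_A,W\mid T'=\omega)$ over separated tuples is at most $2b_\omega$. For each such tuple,
\begin{align*}
\dim(W\cap G_t)&=b(S_A,W\cap G_t\mid T'=\omega)+H(S_A\mid\pi_{W\cap G_t}S_A,\,T'=\omega)\\
&\le b(S_A,W\mid T'=\omega)+H(S_A\mid\pi S_A,\,T'=\omega).
\end{align*}
Here we used the monotonicity of $b$ and the fact that $\pi_{W\cap G_t}S_A$ determines $\pi S_A$. Averaging over separated tuples,
\begin{equation}\label{eq:second}
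\dim(W\cap G_t)\le2b_\omega+\mathbb E_A\,H(S_A\mid\pi S_A,\,T'=\omega).
\end{equation}

Substitute \eqref{eq:first} and \eqref{eq:second} into \eqref{eq:lin}, and average over $\omega$. The distribution of $A$ does not depend on $\omega$, and $H(S_A\mid\pi S_A,T')\le\delta$ by \eqref{eq:graph}. Together with \eqref{eq:cost} and \eqref{eq:ab}, this gives
$$
\Nl\le B+g(s-1)l+d\delta+3.2\,sl\,d^{1-\gamma}.
$$
Since $g\le2\sqrt d\le2d^{1-\gamma}$, the theorem follows. \hfill\IEEEQED

\begin{remark}
The MDS property was used only to compute $\dim G$ and to ensure that $h_t$ is injective. The same proof applies to any $\ff_p$-linear code and any set $\mathcal F$ of failed nodes whose contents are determined by $\cR$. One takes $G_t=\sum_{u\in\mathcal F}h_u(V)$ and replaces $sl$ in \eqref{eq:main} by the codimension of the code punctured to $\cR\cup\mathcal F$.
\end{remark}

It remains to prove Lemma~\ref{lem:sum}. The entropic Ruzsa distance between $G$-valued random variables is
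$$
\rho[X;Y]=H(X'-Y')-\tfrac12H(X')-\tfrac12H(Y'),
$$
where $X',Y'$ are independent copies of $X,Y$. It is symmetric and satisfies the triangle inequality \cite{Tao10}. Let $U_W$ be uniform on $W$. We need the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao.

\begin{theorem}[{\cite[Theorem 1.3]{GGMT2}; for $p=2$, \cite[Theorem 1.8]{GGMT1}}]\label{thm:pfr}
There is $C_0=O(p^3)$ such that for any random elements $X,Y$ of a finite $\ff_p$-vector space, some subspace $W$ satisfies $\rho[X;U_W],\,\rho[Y;U_W]\le C_0\,\rho[X;Y]$.
\end{theorem}

Put $\kappa=2C_0+2$. We use the theorem in the following conditional form.

\begin{lemma}\label{lem:cond}
Let $(X,Z)$ and $(Y,Z')$ be independent pairs with $X,Y\in G$, and let
$$
D=H(X-Y\mid Z,Z')-\tfrac12H(X\mid Z)-\tfrac12H(Y\mid Z').
$$
Then $a(X,W\mid Z)+b(X,W\mid Z)\le\kappa D$ for some subspace $W\subseteq G$.
\end{lemma}
\begin{IEEEproof}
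Write $X_z$ and $Y_{z'}$ for the conditioned variables, so that $D=\mathbb E_{z,z'}\,\rho[X_z;Y_{z'}]$. Choose $z'$ with $\mathbb E_z\,\rho[X_z;Y_{z'}]\le D$, and then $z_0$ with $\rho[X_{z_0};Y_{z'}]\le D$. Theorem~\ref{thm:pfr} gives $W$ with $\rho[Y_{z'};U_W]\le C_0D$. By the triangle inequality, $\mathbb E_z\,\rho[X_z;U_W]\le(C_0+1)D$. Finally, for $U_W$ independent of $X_z$ we have $H(X_z-U_W)=H(\pi_WX_z)+\dim W$. It follows that $2\,\mathbb E_z\,\rho[X_z;U_W]=a(X,W\mid Z)+b(X,W\mid Z)$.
\end{IEEEproof}

Searching dyadic scales for a sum of small doubling is a standard device; see the asymmetric Balog--Szemer\'edi--Gowers theorem in \cite[Sec.~2.6]{TV06}. Used once, it would give only $O(\dim G/\log J)$ in Lemma~\ref{lem:sum}. Theorem~\ref{thm:pfr} is iterated, with other aims, in \cite{GGMT1,CZ25}. We obtain a power of $J$ by alternating two corrections: we enlarge $W$ using shorter sums and shrink it using longer sums. The passage to fibers in the claim below is the fibering inequality of \cite{GMT23,GGMT1}.

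\vspace*{.1in}{\em Proof of Lemma \ref{lem:sum}:}
Let $S_j=X_1+\dots+X_j$ and $Z^j=(Z_1,\dots,Z_j)$. For subspaces $W_0\subseteq W_1$ define
$$
e_j(W_0,W_1)=H(\pi_{W_0}S_j\mid\pi_{W_1}S_j,Z^j),\qquad
\bar e_j(W_0,W_1)=\dim(W_1/W_0)-e_j(W_0,W_1).
$$
Both quantities are nonnegative, and by the chain rule both are additive along chains $W_0\subseteq W_1\subseteq W_2$. Conditioning on $X_{j+1}$ shows that $e_j$ is nondecreasing in $j$, so $\bar e_j$ is nonincreasing in $j$. The expression to be bounded is $e_1(W,G)+\bar e_J(0,W)$.

\begin{claim}\label{cl:step}
For all $W_0\subseteq W_1$ and $j\ge1$ there is $W$ with $W_0\subseteq W\subseteq W_1$ and
$$
e_j(W,W_1)+\bar e_j(W_0,W)\le\kappa\,\big(e_{2j}(W_0,W_1)-e_j(W_0,W_1)\big).
$$
\end{claim}

We first show that the claim implies the lemma. Let $L=\lceil2\kappa\rceil$ and $\lambda=2^L$, and fix an integer $m\ge0$. We prove by induction on $u=0,1,\dots,m$ that some subspace $W$ satisfies
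\begin{equation}\label{eq:ind}
e_{\lambda^{m-u}}(W,G)+\bar e_{\lambda^{m+u}}(0,W)\le(3/4)^u\dim G .
\end{equation}
For $u=0$ take $W=0$. Suppose that \eqref{eq:ind} holds for some $u<m$. Write $j=\lambda^{m-u}$ and $j'=\lambda^{m+u}$, and let $x=e_j(W,G)$ and $y=\bar e_{j'}(0,W)$.

Suppose that $x\ge y$. The $L$ differences $e_{2i}(W,G)-e_i(W,G)$, for $i=j/\lambda,2j/\lambda,\dots,j/2$, add up to at most $x$. So one of them is at most $x/L$. For this $i$, the claim applied to $W\subseteq G$ gives $W'\supseteq W$ with $e_i(W',G)+\bar e_i(W,W')\le x/2$. Since $j/\lambda\le i\le\lambda j'$, additivity and monotonicity give
$$
e_{j/\lambda}(W',G)+\bar e_{\lambda j'}(0,W')\le e_i(W',G)+\bar e_{j'}(0,W)+\bar e_i(W,W')\le y+\frac x2\le\frac34(x+y).
$$

Suppose that $x<y$. The $L$ differences $e_{2i}(0,W)-e_i(0,W)=\bar e_i(0,W)-\bar e_{2i}(0,W)$, for $i=j',2j',\dots,\lambda j'/2$, add up to at most $y$. So one of them is at most $y/L$. For this $i$, the claim applied to $0\subseteq W$ gives $W'\subseteq W$ with $e_i(W',W)+\bar e_i(0,W')\le y/2$. Again $j/\lambda\le i\le\lambda j'$, and so
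$$
e_{j/\lambda}(W',G)+\bar e_{\lambda j'}(0,W')\le e_i(W',W)+e_j(W,G)+\bar e_i(0,W')\le x+\frac y2\le\frac34(x+y).
$$

In both cases $W'$ satisfies \eqref{eq:ind} for $u+1$, which completes the induction. Now take the largest $m$ with $\lambda^{2m}\le J$, and put $u=m$. We obtain
$$
e_1(W,G)+\bar e_J(0,W)\le(3/4)^m\dim G\le\tfrac43J^{-4\gamma}\dim G,\qquad\text{where }\ \gamma=\frac{\log(4/3)}{4L\log4}.
$$
This $\gamma$ has the stated size.

{\bf Proof of the Claim:} Choose a representative $\sigma(x)\in G$ for each coset $x\in G/W_1$. Put
$$
Y=(Z^j,\pi_{W_1}S_j),\qquad X=\pi_{W_0}\big(S_j-\sigma(\pi_{W_1}S_j)\big)\in W_1/W_0 .
$$
Let $(X',Y')$ be formed in the same way from the pairs with indices $j+1,\dots,2j$. It is an independent copy of $(X,Y)$, and $H(X\mid Y)=e_j(W_0,W_1)$. Since $(Y,Y')$ determines $(Z^{2j},\pi_{W_1}S_{2j})$,
$$
H(X+X'\mid Y,Y')=H(\pi_{W_0}S_{2j}\mid Y,Y')\le e_{2j}(W_0,W_1).
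$$
Apply Lemma~\ref{lem:cond} in the space $W_1/W_0$ to the pairs $(X,Y)$ and $(-X',Y')$, and write the resulting subspace as $W/W_0$. We have $a(X,W/W_0\mid Y)=e_j(W,W_1)$. Since $\pi_WS_j$ determines $\pi_{W_1}S_j$, we also have $b(X,W/W_0\mid Y)=\bar e_j(W_0,W)$. This proves the claim and the lemma. \hfill\IEEEQED

\section{Schemes near the cut-set bound}\label{sect:near}
In this section we prove Theorem~\ref{thm:near}, using the notation of Sec.~\ref{sect:simple}. The group of periods in the proof of Theorem~\ref{thm:exact} is replaced by the subspace from Lemma~\ref{lem:cond}.

\begin{lemma}\label{lem:K}
Let $k\ge2$, let $\cR=A\cup Q$ with $|A|=s$, and let $i_0\in Q$. There are subspaces $K_j\subseteq V$ and numbers $a_j,b_j\ge0$, $j\in A$, with
\begin{equation}\label{eq:ajbj}
a_j+b_j\le\kappa\big(\Delta_A+\tfrac12(\beta_{i_0}-\beta_j)\big),
\end{equation}
such that the following holds, where $K_i=\bigcap_{j\in A}\Lambda_{ji}^{-1}K_j$ for $i\in Q\cup\{t\}$:
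\begin{enumerate}[(i)]
\item $\codim K_j=\beta_j+a_j-b_j$ for $j\in A$;
\item $\codim K_i\le\beta_i+s\Delta_A+\sum_{j\in A}a_j$ for $i\in Q$;
\item $\dim K_t\le\delta+\sum_{j\in A}b_j$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $j\in A$, $i\in Q$, and $z=c_j-\Lambda_{ji}c_i$. Since $k\ge2$, the symbols $c_i$ and $c_j$ are independent. By Lemma~\ref{lem:pair},
\begin{equation}\label{eq:z}
H(z\mid M_i,M_j)=H(z\mid M_i)-H(M_j\mid M_i)+H(M_j\mid z,M_i)\le l-\beta_j+\Delta_A .
\end{equation}
Also $H(c_i\mid M_i)=l-\beta_i$ for every helper $i$. Therefore Lemma~\ref{lem:cond}, applied to $(c_j,M_j)$ and $(\Lambda_{ji_0}c_{i_0},M_{i_0})$, gives a subspace $K_j$ such that
$$
a_j=a(c_j,K_j\mid M_j),\qquad b_j=b(c_j,K_j\mid M_j)
$$
satisfy \eqref{eq:ajbj}. Write $\pi_j=\pi_{K_j}$. The chain rule gives $l-\beta_j=H(c_j\mid M_j)=a_j+\dim K_j-b_j$, which is (i).

For (ii), take any $i\in Q$. Condition the first term below on $c_j$ and the second on $c_i$:
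\begin{align*}
H(z\mid M_i,M_j)&=H(\pi_jz\mid M_i,M_j)+H(z\mid\pi_jz,M_i,M_j)\\
&\ge H(\pi_j\Lambda_{ji}c_i\mid M_i)+H(c_j\mid\pi_jc_j,M_j)\\
&=H(\pi_j\Lambda_{ji}c_i\mid M_i)+l-\beta_j-a_j .
\end{align*}
With \eqref{eq:z} this gives $H(\pi_j\Lambda_{ji}c_i\mid M_i)\le\Delta_A+a_j$. Hence
$$
\codim K_i=H\big((\pi_j\Lambda_{ji}c_i)_{j\in A}\big)\le\beta_i+\sum_{j\in A}(\Delta_A+a_j).
$$

For (iii), note that $H(M_j\mid\pi_jc_j)=I(c_j;M_j\mid\pi_jc_j)=b_j$. By \eqref{eq:gen},
$$
\dim K_t=H\big(c_t\mid c_Q,(\pi_jc_j)_{j\in A}\big)\le\sum_{j\in A}H(M_j\mid\pi_jc_j)+H(c_t\mid c_Q,M_A)\le\sum_{j\in A}b_j+\delta .
$$
\end{IEEEproof}

{\em Proof of Theorem \ref{thm:near}:}
Put $\beta_i'=\beta_i-(l-\delta)/s$. Then $\Delta=\sum_{i\in\cR}\beta'_i$ and $\Delta_A=\sum_{j\in A}\beta_j'$. Every $\Delta_A$ is nonnegative by Lemma~\ref{lem:pair}, so averaging over $A$ gives $\Delta\ge0$.

Let $A$ consist of $s$ helpers with the smallest values of $\beta_i$, and let $i_0$ minimize $\beta_i$ over $Q$. Then
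\begin{equation}\label{eq:choice}
\Delta_A\le\frac{s\Delta}{d},\qquad
\sum_{j\in A}(\beta_{i_0}-\beta_j)=s\beta'_{i_0}-\Delta_A\le\frac{s\Delta}{k-1},
\end{equation}
where the last step uses $\beta'_{i_0}\le(\Delta-\Delta_A)/(k-1)$.

Take the subspaces from Lemma~\ref{lem:K}, and let every helper $i\in\cR$ send $\pi_{K_i}c_i$. By \eqref{eq:gen}, these messages determine $c_t$ modulo $K_t$. Choose a linear map $\psi$ on $V$ that has rank $\dim K_t$ and is injective on $K_t$. The symbol $c_t$ is a sum of linear images of any $k$ other symbols, so $\psi(c_t)$ can be obtained by downloading $\dim K_t$ further symbols from each of $k$ helpers. This is an exact linear scheme. By (i)--(iii),
$$
\Nl\le B+k\delta+k\Big(s\Delta_A+\sum_{j\in A}(a_j+b_j)\Big).
$$
By \eqref{eq:ajbj} and \eqref{eq:choice}, and since $k\le d$ and $k\le2(k-1)$, the last term is at most $s^2\Delta+\kappa(s^2\Delta+s\Delta)\le(2\kappa+1)s^2\Delta$. \hfill\IEEEQED

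\section{Lower bounds for scalar codes}\label{sect:scalar}
In this section $E=\ff_{p^l}$. We begin with an immediate consequence of Theorem~\ref{thm:exact}. Let $G_s(n)$ be the least product of $n$ pairwise coprime integers, each at least $s$. Suppose that $3\le k<d\le n-1$ and $d(d+2)\ge4(n+1)$. By \cite{FQXF26}, the least $l$ for which some $(n,k)$ RS code over $E$ meets the cut-set bound for all $t$ and all $\cR$ of size $d$, using $\ff_p$-linear schemes, is $sG_s(n)$.

\begin{corollary}
In this range of parameters, the least such $l$ remains $sG_s(n)$ when arbitrary exact schemes are allowed.
\end{corollary}

The next theorem shows that the lower bound of \cite{TYB17} also survives block coding and errors. Its proof follows the field-theoretic argument of that paper, with Lemma~\ref{lem:K} supplying approximate versions of the subspace identities used there.

\begin{theorem}\label{thm:shannon}
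Let $\cC$ be an $(n,k)$ scalar linear MDS code over $E$, and let $k<d<n$. Suppose that for every $t$, every $\cR$ of size $d$ and every $\epsilon>0$, there are $m\ge1$ and a repair scheme for $\cC^m$ with bandwidth at most $(1+\epsilon)mdl/s$ and error probability at most $\epsilon$. Then $l$ has at least $k-1$ distinct prime factors. In particular,
$$
l\ge\prod_{i=1}^{k-1}p_i=e^{(1+o(1))k\log k}.
$$
\end{theorem}
\begin{IEEEproof}
We may assume that $k\ge2$. Let $A=\{k+1,\dots,d+1\}$, and write $c_j=\sum_{i=1}^k\lambda_{ji}c_i$ for $j\in A$, where $\lambda_{ji}\in E^*$. Put $u=k+1$ and $v=k+2$; both lie in $A$ because $s\ge2$. Define $\mu_i=\lambda_{ui}/\lambda_{vi}$ and $\alpha_i=\mu_i/\mu_k$.

Fix $t\le k-1$, and let $Q=[k]\setminus\{t\}$ and $\cR=A\cup Q$. Take a sequence of schemes with $\epsilon\to0$. Below, $o(m)$ denotes a quantity whose ratio to $m$ tends to $0$ along this sequence. The node size is now $ml$. By Fano's inequality $\delta=o(m)$, and hence $\Delta=o(m)$.

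Any $s$ of the numbers $\beta_i'$ have a nonnegative sum. Since $d-1\ge s$, so do any $d-1$ of them. Therefore $-(s-1)\Delta\le\beta_i'\le\Delta$ for all $i\in\cR$. In Lemma~\ref{lem:K} we thus have $\beta_i=ml/s+o(m)$, while $\Delta_A$, $a_j$ and $b_j$ are $o(m)$.

For subspaces of $E^m$, write $K\approx K'$ if $\dim(K+K')-\dim(K\cap K')=o(m)$. By (i), each $K_j$ with $j\in A$ has codimension $ml/s+o(m)$. By (ii), for $i\in Q$ the intersection $\lambda_{ui}^{-1}K_u\cap\lambda_{vi}^{-1}K_v$ has codimension at most $ml/s+o(m)$, so $K_u\approx\mu_iK_v$. If we also had $K_u\approx\mu_tK_v$, then $K_t$ would have codimension at most $(s-1)ml/s+o(m)$, contradicting (iii). Since $k\in Q$, it follows that
$$
\alpha_iK_v\approx K_v\quad(i\in Q),\qquad\alpha_tK_v\not\approx K_v .
$$
The elements $\alpha\in E$ with $\dim(K_v+\alpha K_v)-\dim K_v=o(m)$ include $1$ and are closed under sums and products. So they form a subfield of $E$, and hence $\alpha_t\notin\ff_p(\alpha_i:i\in[k-1]\setminus\{t\})$.

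Let $n_i$ be the degree of $\alpha_i$ over $\ff_p$. A finite field has at most one subfield of each degree, so $n_t$ does not divide the least common multiple of the other $n_i$, $i\le k-1$. Thus some prime divides $n_t$ to a higher power than it divides any other $n_i$. These primes are distinct for $t=1,\dots,k-1$, and all of them divide $l$.
\end{IEEEproof}

We finish with an application of Theorem~\ref{thm:main}. There are few enough linear schemes for a union bound, and the theorem extends the resulting bound to all protocols.

\begin{theorem}\label{thm:random}
Let $n\le p^l$, $r=n-k\ge1$ and $d=n-1$. Let $\cC$ be the $(n,k)$ RS code over $E$ whose evaluation points form a uniformly random $n$-subset of $E$. With probability at least $1-p^{-l}$, every exact repair protocol for every node of $\cC$ has bandwidth
$$
B\ge(n-2)l-n\log_pr-rl^2-6rl\,n^{1-\gamma}.
$$
For fixed $p$ and $r$, with $n\to\infty$ and $l=o(n)$, the right-hand side is $(1-o(1))kl$.
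\end{theorem}
\begin{IEEEproof}
Let $\omega_1,\dots,\omega_n$ be the evaluation points. The dual of $\cC$ is a generalized RS code of dimension $r$. So, by the characterization of linear repair in \cite[Theorem 4]{GW17}, for each $t$ there is an $l$-dimensional $\ff_p$-space $\cP$ of polynomials over $E$ of degree less than $r$ such that
$$
\Nl\ge\sum_{i\ne t}\big(l-w_\cP(\omega_i)\big),\qquad\text{where }\ w_\cP(\omega)=\dim\{f\in\cP:f(\omega)=0\}.
$$
Fix any such space $\cP$. Each nonzero $f\in\cP$ has at most $r-1$ roots, so $\sum_{\omega\in E}(p^{w_\cP(\omega)}-1)\le(r-1)(p^l-1)$. Thus the mean of $p^{w_\cP(\omega)}$ over $E$ is at most $r$. By Maclaurin's inequality for elementary symmetric means, $\mathbb E\prod_{i=1}^np^{w_\cP(\omega_i)}\le r^n$.

There are at most $p^{rl^2}$ spaces $\cP$. By Markov's inequality and the union bound, with probability at least $1-p^{-l}$ all of them satisfy
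$$
\sum_{i=1}^nw_\cP(\omega_i)\le n\log_pr+rl^2+l .
$$
On this event, $\Nl\ge(n-2)l-n\log_pr-rl^2$ for every $t$. Theorem~\ref{thm:main} with $s=r$ and $\delta=0$ now gives the stated bound. The last assertion follows because $l\ge\log_pn\to\infty$.
\end{IEEEproof}

\end{document}
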